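\documentclass[onecolumn,prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mp}{M_\mathrm{Pl}}
\newcommand{\rc}{r_\mathrm{c}}
\newcommand{\cs}{c_\mathrm{s}}
\newcommand{\ti}{t_\mathrm{i}}
\newcommand{\tf}{t_\mathrm{f}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Pstd}{\cP_\mathrm{std}}
\newcommand{\kW}{k_\mathrm{W}}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\Mpc}{\mathrm{Mpc}}

\begin{document}

\title{Collapse Models, Cosmology and Time Slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The constraints set by the Cosmic Microwave Background on Continuous Spontaneous Localization (CSL) are re-examined. In Cosmology the collapse operator depends on the time slicing, and it has been argued that every natural slicing except the comoving one is ruled out. Two-sided bounds on the width of the wave-function and on the power spectrum are derived, for any linear collapse operator and to all orders in the collapse rate $\lambda$. They show that the outcome depends on whether the slicing condition involves the shear. The flat, uniform-expansion and comoving slicings do not involve it. For them the excess power is at most $16\lambda H/m_0^2$, the wave-function collapses, and the whole laboratory window is allowed. For slicings that do involve the shear, the exclusion is strengthened to a bound $\lambda\rc^3\lesssim T^{-9}$ at each temperature $T$ of the radiation era, which does not assume inflation and also restricts running parameters. For the Newtonian slicing, no stationary noise with a non-increasing spectrum evades the exclusion if reheating occurs above about $3\times10^{10}\,\GeV$.
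\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Collapse models add non-linear and stochastic terms to the Schr\"odinger equation, so that macroscopic superpositions disappear without the help of an observer~\cite{GRW,Pearle,GPR,Bassi}. In Continuous Spontaneous Localization (CSL), these terms couple a noise to the mass density, smeared over a length $\rc$, and their strength is set by a rate $\lambda$. Both parameters are constrained in the lab. The early universe offers a second testing ground~\cite{PSS,MVP,CPS}, because cosmic structures are thought to descend from vacuum fluctuations and their statistics are accurately measured in the Cosmic Microwave Background (CMB).

The strongest cosmological constraints are due to Martin and Vennin~\cite{MVshadow,MVreview}. Taking the collapse operator to be the energy density on the Newtonian slicing, they found a correction to the primordial spectrum that is far too large for the parameters allowed in the lab. They argued that this holds for all natural slicings except the comoving one, and they pointed out two other possible escapes: a running of the parameters with energy, and a colored noise. Later works have studied other collapse operators~\cite{BLPS,MVreply,Gundhi,MVchoice} and semi-classical gravity~\cite{LB}. To our knowledge, they have left the statement about slicings in place and the colored case open.

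The present article addresses these three points within the framework of Refs.~\cite{MVshadow,MVreview}. We find that the exclusion applies to fewer slicings than was thought: of the five standard ones, only the Newtonian slicing gives too much power. Where the exclusion does apply, it holds under much weaker assumptions than those originally made.

The plan is the following. Sec.~\ref{sec:pert} gives the density perturbation on a general slicing, and Sec.~\ref{sec:motiv} explains why the existing argument needs to be revisited. In Sec.~\ref{sec:collapse}, the collapse dynamics is bounded to all orders in $\lambda$. These bounds are evaluated for a general slicing and for colored noise in Sec.~\ref{sec:spectrum}, and confronted with the data in Sec.~\ref{sec:obs}. Sec.~\ref{sec:concl} concludes.

\section{Cosmological perturbations and density contrasts}
\label{sec:pert}

We consider a spatially flat universe with scale factor $a$, equal to one today, and set $\hbar=c=1$. We write $N=\ln a$, $H=\dot a/a$ and $\epsilon=-\dot H/H^2$, so that $\rho+p=2\epsilon\Mp^2H^2$. For a comoving wavenumber $k$ we define
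\begin{equation}
x=\frac{k}{aH},\qquad q=\frac{k\rc}{a}.
\end{equation}
As in Ref.~\cite{MVshadow}, matter is a scalar field during inflation, with sound speed $\cs=1$, and a barotropic fluid afterwards. On the comoving slicing, the metric is
\begin{equation}
\dd s^2=-(1+2\phi)\dd t^2+2\partial_i\chi\,\dd x^i\dd t+a^2(1+2\zeta)\dd\bm{x}^2 .
\end{equation}
The real and imaginary parts of each Fourier mode of $\zeta$ are independent oscillators, with $[\hat\zeta,\hat\Pi]=i$ and
\begin{equation}
\label{eq:H}
\hat H=\frac{\hat\Pi^2}{2\cM}+\frac{\cM\cs^2k^2}{2a^2}\hat\zeta^2,\qquad \cM=\frac{2\epsilon a^3\Mp^2}{\cs^2}.
\end{equation}
Both $\zeta$ and $\Pi$ are continuous at the end of inflation. The Einstein constraints give the other perturbations~\cite{GM,Maldacena},
\begin{equation}
\label{eq:constraints}
\phi=\frac{\dot\zeta}{H},\qquad \chi=-\frac{\zeta}{H}-\frac{\Pi}{2a\Mp^2k^2},\qquad \delta\rho_\mathrm{m}=-\frac{H\Pi}{a^3},
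\end{equation}
where $\delta\rho_\mathrm{m}$ is the comoving density perturbation.

Any other slicing is obtained by displacing the comoving slices by a time $\delta t(t,\bm x)$. On the new slices, the curvature potential, the velocity potential, the shear potential, the perturbed expansion and the perturbed density are, respectively~\cite{Bardeen},
\begin{equation}
\label{eq:gauge}
\begin{gathered}
\psi=\zeta+H\delta t,\qquad u=-\delta t,\qquad \tilde\chi=\chi-\delta t,\\
\delta K=H^2\left[x^2\chi-(x^2+3\epsilon)\delta t\right],\qquad
\delta\rho=\delta\rho_\mathrm{m}-3H(\rho+p)\delta t .
\end{gathered}
\end{equation}
The standard slicings set one of these quantities to zero. More generally, let us impose
\begin{equation}
\label{eq:slicing}
c_1\psi+c_2\frac{\delta K}{H}+c_3Hu+c_4\frac{\delta\rho}{\rho+p}+c_5H\tilde\chi=0,
\end{equation}
where the $c_i$ may depend on time. Using Eq.~(\ref{eq:gauge}), this gives
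\begin{equation}
H\delta t=\frac{1}{\Delta}\left[c_1\zeta+(c_2x^2+c_5)H\chi+c_4\frac{\delta\rho_\mathrm{m}}{\rho+p}\right],\qquad
\Delta=-c_1+c_2(x^2+3\epsilon)+c_3+3c_4+c_5 .
\end{equation}
We assume that the slicing is non-degenerate, meaning that each of the five terms of $\Delta$ is bounded by a constant times $|\Delta|$, for all $t$ and all $x\geq0$. Inserting Eq.~(\ref{eq:constraints}), one arrives at
\begin{equation}
\label{eq:drho}
\delta\rho=3(\rho+p)\,\mu\,\zeta-\left(\nu-\frac{3\epsilon\sigma}{x^2}\right)\frac{H\Pi}{a^3},
\end{equation}
with the bounded coefficients
\begin{equation}
\sigma=\frac{c_5}{\Delta|_{x=0}},\qquad \mu=\frac{c_2x^2+c_5-c_1}{\Delta},\qquad \nu=1-\frac{3c_4+3\epsilon c_2(1-\sigma)}{\Delta}.
\end{equation}
We call $\sigma$ the shear weight. It vanishes if and only if the condition~(\ref{eq:slicing}) does not involve the shear. The standard cases are listed in Table~\ref{tab:slicings}. Up to the sign convention for $\zeta$, the last line is the operator of Ref.~\cite{MVshadow}. In what follows we only use the form~(\ref{eq:drho}), with real and bounded $\mu(t,k)$, $\nu(t,k)$ and $\sigma(t)$, and we set
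\begin{equation}
\Lambda=\sup\left(|\nu|+3|\mu|\right).
\end{equation}

\begin{table}[t]
\begin{tabular}{lcccc}
\hline\hline
Slicing & Condition & $\mu$ & $\nu$ & $\sigma$\\
\hline
Comoving & $u=0$ & $0$ & $1$ & $0$\\
Flat & $\psi=0$ & $1$ & $1$ & $0$\\
Uniform expansion & $\delta K=0$ & $\ x^2/(x^2+3\epsilon)\ $ & $\ x^2/(x^2+3\epsilon)\ $ & $0$\\
Uniform density & $\delta\rho=0$ & $0$ & $0$ & $0$\\
Newtonian & $\tilde\chi=0$ & $1$ & $1$ & $1$\\
\hline\hline
\end{tabular}
\caption{Coefficients of Eq.~(\ref{eq:drho}) for the standard slicings. In all cases $\Lambda\leq4$. On the uniform-density slicing the collapse operator vanishes and nothing collapses.}
\label{tab:slicings}
\end{table}

We also need to know how the curvature perturbation at a final time $\tf$ depends on earlier data. Under the evolution~(\ref{eq:H}), $\zeta(\tf)=G(t)\zeta(t)+F(t)\Pi(t)$. The left-hand side does not depend on $t$, so
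\begin{equation}
\label{eq:GF}
\dot G=\frac{\cM\cs^2k^2}{a^2}F,\qquad \dot F=-\frac{G}{\cM},\qquad G(\tf)=1,\qquad F(\tf)=0 .
\end{equation}
Let us assume that, between $t$ and $\tf$,
\begin{equation}
\label{eq:hyp}
0<\epsilon\leq2,\qquad \cs\leq1,\qquad \epsilon/\cs^2\ \text{ and }\ \epsilon a^2/\cs\ \text{ are non-decreasing.}
\end{equation}
This covers the background of Ref.~\cite{MVshadow}, namely inflation with constant $\epsilon=\epsilon_1$ followed by radiation with $\epsilon=2$ and $\cs^2=1/3$. It also covers inflation with growing $\epsilon$, and an adiabatic mixture of radiation and matter.

The quantity $Z=\cM\cs k/a$ is then non-decreasing. Along any solution, $\zeta^2+\Pi^2/Z^2$ has time derivative $-2\Pi^2\dot Z/Z^3\leq0$, and it cannot increase at an upward jump of $Z$. This is the classical Sonin--P\'olya argument~\cite{Szego}. Applied to the solution with $(\zeta,\Pi)=(1,0)$ at time $t$, it gives $|G|\leq1$. Next, $\cM H/a\propto(\epsilon/\cs^2)Ha^2$ is non-decreasing, so Eq.~(\ref{eq:GF}) gives $|F|\leq\int_t^{\tf}\dd t'/\cM\leq1/(\cM H)$. Inserting this into the equation for $G$, we obtain, for every $k$,
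\begin{equation}
\label{eq:Gbounds}
|G|\leq1,\qquad |\theta|\leq3,\qquad |1-G|\leq\int_t^{\tf}x^2\,\dd N,\qquad\text{where}\quad \theta\equiv\frac{3(\rho+p)a^3F}{H}.
\end{equation}

\section{Motivations}
\label{sec:motiv}

For the Newtonian slicing and a white noise, the result of Refs.~\cite{MVshadow,MVreview} is
\begin{equation}
\label{eq:MV}
\frac{\cP_\zeta}{\Pstd}=1+\mathcal{O}(1)\frac{\gamma}{m_0^2}\rho\,\epsilon_1\,(\rc H)_\mathrm{end}^{\mathfrak a}\,x_\mathrm{end}^{\mathfrak b}-R .
\end{equation}
Here $\Pstd$ is the standard spectrum, $\gamma=8\pi^{3/2}\rc^3\lambda$, $m_0$ is the nucleon mass, and $R$ is the variance of the wave-function divided by its standard value. The exponents are $(\mathfrak a,\mathfrak b)=(0,-1)$ if the wavelength exceeds $\rc$ by the end of inflation, and $(-9,-10)$ otherwise.

The result was extended to other slicings by writing the density contrast as the Newtonian one times a power of $x$. It was argued that this power is zero for all natural choices but the comoving one~\cite{MVshadow}. Such a scaling is correct when the whole operator is rescaled. An actual change of slicing does not act in this way, because a linear operator has two components. Its value on the growing solution controls how fast the wave-function narrows. Its commutator with the final curvature perturbation controls how much power the noise adds. Two density contrasts can have the same size on the growing solution and very different commutators, and this is what happens for the flat and Newtonian slicings. The absence of $1/k^2$ terms on the flat slicing is visible in the coefficients listed in Ref.~\cite{MVreply}, but the conclusion that only the comoving choice survives was maintained there.

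There are two further reasons to revisit the problem. First, a small correction to the spectrum does not by itself make a model viable. One must also show that $R\ll1$, and this is a regime where an expansion in $\gamma$ cannot be trusted. Second, it has been objected that the correction in Eq.~(\ref{eq:MV}) is so large that linear theory fails~\cite{Gundhi}. An exclusion that uses small perturbations only is therefore desirable.

\section{Inflation and Collapse to all orders}
\label{sec:collapse}

For each real mode, the CSL equation of Ref.~\cite{MVreview} reads
\begin{equation}
\label{eq:csl}
\dd|\Psi\rangle=\left[-i\hat H\dd t+\bigl(\hat L-\langle\hat L\rangle\bigr)\dd W-\frac12\bigl(\hat L-\langle\hat L\rangle\bigr)^2\dd t\right]|\Psi\rangle,\qquad
\hat L=\frac{\sqrt{\gamma a^3}}{m_0}e^{-q^2/2}\,\widehat{\delta\rho},
\end{equation}
where $W$ is a Wiener process. In this section $\hat L$ can be any Hermitian operator linear in $\hat\zeta$ and $\hat\Pi$, and the background is arbitrary. At the initial time $\ti$, the state is a centered pure Gaussian, such as the Bunch-Davies vacuum. Averages in that state are denoted $\langle\cdot\rangle_0$.

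We work in the interaction picture and set $\hat Q=\hat\zeta(\tf)$ and $V=\langle\hat Q^2\rangle_0$, so that $\Pstd=k^3V/(2\pi^2)$. By adding a multiple of $\hat Q$ to $\hat\Pi(\tf)$, we can choose a conjugate variable $\hat P$ with $\langle\{\hat Q,\hat P\}\rangle_0=0$. Purity then implies $\langle\hat P^2\rangle_0=1/(4V)$. Let us expand
\begin{equation}
\hat L(t)=A(t)\hat Q+B(t)\hat P,\qquad B(t)=-i[\hat Q,\hat L(t)],
\end{equation}
and define two dimensionless numbers,
\begin{equation}
\label{eq:XD}
X=4V\int_{\ti}^{\tf}A^2\dd t,\qquad D=\frac{I}{V},\qquad\text{where}\quad I=\int_{\ti}^{\tf}B^2\dd t .
\end{equation}
Since $\langle\hat L^2\rangle_0=A^2V+B^2/(4V)$, they satisfy
\begin{equation}
\label{eq:sum}
X+D=4\int_{\ti}^{\tf}\langle\hat L^2\rangle_0\,\dd t .
\end{equation}

By It\^o's rule, any fixed operator obeys
\begin{equation}
\label{eq:ito}
\dd\langle\hat O\rangle=-\frac12\bigl\langle[\hat L,[\hat L,\hat O]]\bigr\rangle\dd t+\bigl\langle\{\hat O,\hat L-\langle\hat L\rangle\}\bigr\rangle\dd W .
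\end{equation}
For $\hat O=\hat Q^2$, the double commutator is the number $-2B^2$. Denoting the stochastic average by $\mathbb{E}$, we get
\begin{equation}
\label{eq:mean}
\frac{\dd}{\dd t}\mathbb{E}\langle\hat Q^2\rangle=B^2,
\end{equation}
whatever the state. The fact that the mean variance is exactly linear in $\gamma$ is known~\cite{MVshadow}, and the commutator form was used in Ref.~\cite{Gundhi}. Following Ref.~\cite{MVreview}, the power spectrum is $\cP_\zeta=k^3\,\mathbb{E}[\langle\hat Q\rangle^2]/(2\pi^2)$. Therefore
\begin{equation}
\label{eq:P}
\frac{\cP_\zeta}{\Pstd}=1+D-R,\qquad R=\frac{\Sigma_{QQ}(\tf)}{V},
\end{equation}
where $\Sigma$ is the covariance matrix of $(\hat Q,\hat P)$ in a given realization. We call $\delta\cP=D\,\Pstd=k^3I/(2\pi^2)$ the excess power.

It remains to control $R$. The state stays Gaussian, so its third central moments vanish. With $\bm c=(A,B)^\mathrm{T}$ and $\bm d=(B,-A)^\mathrm{T}$, Eq.~(\ref{eq:ito}) shows that the means of $(\hat Q,\hat P)$ change by $2\Sigma\bm c\,\dd W$ and that
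\begin{equation}
\label{eq:riccati}
\dot\Sigma=\bm d\bm d^\mathrm{T}-4\Sigma\bm c\bm c^\mathrm{T}\Sigma,\qquad \Sigma(\ti)=\mathrm{diag}\left(V,\frac{1}{4V}\right).
\end{equation}
This is the Riccati equation of a continuously observed oscillator~\cite{DJ}. It cannot be solved in closed form in general, but its solution can be bounded on both sides.

For the lower bound, Eq.~(\ref{eq:riccati}) implies $\dd\Sigma^{-1}/\dd t\leq4\bm c\bm c^\mathrm{T}$ as quadratic forms. Hence $(\Sigma^{-1})_{QQ}\leq(1+X)/V$ at $\tf$. A positive matrix satisfies $\Sigma_{QQ}(\Sigma^{-1})_{QQ}\geq1$, and so $R\geq1/(1+X)$.

For the upper bound, we borrow the duality between filtering and control~\cite{KB}. Let $w=4V/(1+X)$ and $\kappa=X/(1+X)$, and define the vector $\bm\ell(t)$ by
\begin{equation}
\ell_Q=1-w\int_t^{\tf}A^2\dd t',\qquad \ell_P=-w\int_t^{\tf}AB\,\dd t' .
\end{equation}
Then $\dot{\bm\ell}=wA\bm c$ and $\bm\ell(\tf)=(1,0)^\mathrm{T}$. The component $\ell_Q$ increases from $1-\kappa$ to $1$, and the Cauchy-Schwarz inequality gives
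\begin{equation}
\label{eq:CS}
\ell_P^2\leq wI(1-\ell_Q).
\end{equation}
Writing $Y=\bm c^\mathrm{T}\Sigma\bm\ell$, Eq.~(\ref{eq:riccati}) leads to
\begin{equation}
\frac{\dd}{\dd t}\left(\bm\ell^\mathrm{T}\Sigma\bm\ell\right)=(\bm\ell\cdot\bm d)^2+2wAY-4Y^2\leq(\bm\ell\cdot\bm d)^2+\frac{w^2A^2}{4}.
\end{equation}
Integrating from $\ti$ to $\tf$, we find
\begin{equation}
\label{eq:three}
\Sigma_{QQ}(\tf)\leq\left[(1-\kappa)^2V+\frac{w^2X}{16V}\right]+\frac{\ell_P^2(\ti)}{4V}+\int_{\ti}^{\tf}(\ell_QB-\ell_PA)^2\dd t .
\end{equation}
The square bracket equals $V/(1+X)$. By Eq.~(\ref{eq:CS}), the next term is at most $\kappa(1-\kappa)I$. In the last term, we use $AB=\dot\ell_P/w$ and integrate the cross product by parts, which gives
\begin{equation}
\int\ell_Q^2B^2\dd t+2\int\ell_P^2A^2\dd t+\frac{1-\kappa}{w}\ell_P^2(\ti)\leq I+\kappa^2I+\kappa(1-\kappa)I .
\end{equation}
Here we have used $\int\ell_P^2A^2\dd t\leq I\int(1-\ell_Q)\dd\ell_Q=\kappa^2I/2$. The terms proportional to $I$ add up to $(1+2\kappa-\kappa^2)I\leq2I$. Together with Eq.~(\ref{eq:P}), this proves
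\begin{equation}
\label{eq:main}
\frac{1}{1+X}\leq R\leq\frac{1}{1+X}+2D,\qquad
\left|\frac{\cP_\zeta}{\Pstd}-\frac{X}{1+X}\right|\leq D .
\end{equation}
No expansion in $\gamma$ has been made. It follows that a mode collapses with the standard spectrum, that is, $R\ll1$ and $\cP_\zeta\simeq\Pstd$, if and only if $X\gg1$ and $D\ll1$. Both numbers are integrals over solutions of the unmodified theory.

\section{Dependence on the slicing and on the noise}
\label{sec:spectrum}

Let us now use the operator~(\ref{eq:drho}). Since $\hat Q=G\hat\zeta(t)+F\hat\Pi(t)$, the commutator is
\begin{equation}
\label{eq:B}
B=\frac{\sqrt\gamma}{m_0}\frac{H}{a^{3/2}}\,e^{-q^2/2}\left(\frac{3\epsilon\sigma}{x^2}G-\nu G-\mu\theta\right),
\end{equation}
and the excess power is exactly
\begin{equation}
\label{eq:exact}
\delta\cP=\frac{4}{\sqrt\pi\,m_0^2}\int\dd N\,\lambda H\,q^3e^{-q^2}\left(\frac{3\epsilon\sigma}{x^2}G-\nu G-\mu\theta\right)^2 .
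\end{equation}

Consider first the case $\sigma=0$, with constant $\lambda$ and $\rc$. By Eq.~(\ref{eq:Gbounds}), the bracket is at most $\Lambda$ in absolute value. Moreover, $\int q^3e^{-q^2}\dd N\leq\int_0^\infty q^2e^{-q^2}\dd q=\sqrt\pi/4$. Hence, on any background satisfying Eq.~(\ref{eq:hyp}),
\begin{equation}
\label{eq:shearfree}
\delta\cP\leq\Lambda^2\,\frac{\lambda H_\mathrm{max}}{m_0^2}\qquad(\sigma=0),
\end{equation}
where $H_\mathrm{max}=H(\ti)$. This holds for every $k$, every $\rc$ and every $\tf$, including after Hubble re-entry. The constant cannot be lowered in general. Indeed, for the comoving slicing with nearly constant $H\gg1/\rc$, one has $G\simeq1$ when $q\sim1$, and the bound is approached by modes with $q\ll1$ at the end of inflation. The energy density, which makes Eq.~(\ref{eq:MV}) so large, has disappeared from the result.

We must still check that the wave-function collapses. In the radiation era, the unmodified solution is $\zeta=\zeta_0\,j_0(y)$, where $y=x/\sqrt3$ and $j_n$ are spherical Bessel functions. We neglect the decaying solution, which is suppressed by $(a_\mathrm{end}/a)^3$. For $\sigma=0$, Eq.~(\ref{eq:drho}) becomes $\delta\rho=12\Mp^2H^2h(y)\zeta_0$, with $h=\mu j_0+\nu yj_1$. We take $\tf$ in the radiation era with $y_\mathrm{f}\ll1$, so that $\Pstd$ is the primordial spectrum. Keeping only the last factor of two in $a$ in Eq.~(\ref{eq:sum}), we get
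\begin{equation}
\label{eq:Xint}
X+D\geq128\sqrt3\,\pi^2\,\frac{\gamma\Mp^4\Pstd}{m_0^2}\int_{y_\mathrm{f}/2}^{y_\mathrm{f}}\frac{h^2}{y^4}\,e^{-q^2}\dd y .
\end{equation}
For $y\leq1$, the comoving, flat and uniform-expansion slicings all satisfy $h\geq yj_1\geq0.3y^2$. In the last case, $\mu=\nu=y^2/(y^2+2)$, and the first inequality reduces to $yj_0\geq2j_1$, which follows from $\sin y\geq2y/3\geq2j_1$. If $q\leq1$ in the range of integration, these three slicings therefore have
\begin{equation}
\label{eq:Xbound}
X+D\geq36\,y_\mathrm{f}\,\frac{\gamma\Mp^4\Pstd}{m_0^2}.
\end{equation}
This bound does not involve the energy scale of inflation.

Consider next the case $\sigma\neq0$. On large scales, the first term of the bracket in Eq.~(\ref{eq:exact}) dominates. Setting $G=1$ and $e^{-q^2}=1$ in this term gives a contribution $\kW/k$, with
\begin{equation}
\label{eq:kW}
\kW=\frac{9}{2\pi^2m_0^2}\int\dd N\,\gamma\sigma^2\epsilon^2aH^5 .
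\end{equation}
A spectrum $\propto1/k$ is a white noise in the spatial curvature $\nabla^2\zeta$. It arises because the shear potential contains $\Pi/k^2$, see Eq.~(\ref{eq:constraints}). Over any part of the radiation era, Eq.~(\ref{eq:Gbounds}) shows that the relative errors in Eq.~(\ref{eq:kW}) are of order $x_\mathrm{f}^2$, $q^2$ and $\Lambda x^2/|\sigma|$.

The integrand of Eq.~(\ref{eq:exact}) is non-negative, and Eq.~(\ref{eq:mean}) does not depend on the state. We may thus start the integral at any temperature $T$ of the radiation era at which $q\ll1$, whatever happened before. Since $aH^5\propto a^{-9}$, we obtain, for $a_\mathrm{f}\gg a_T$ and up to the errors just listed,
\begin{equation}
\label{eq:kWT}
\delta\cP\geq\frac{2}{\pi^2}\frac{\overline{\gamma\sigma^2}}{m_0^2}\,\frac{a_TH_T^5}{k},\qquad
\overline{\gamma\sigma^2}\equiv9\int_{N_T}^{N_\mathrm{f}}\gamma\sigma^2\,e^{-9(N-N_T)}\dd N .
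\end{equation}
The parameters may depend on time in an arbitrary way.

For $\sigma=1$, constant parameters and $T$ at the end of inflation, we can compare with Eq.~(\ref{eq:MV}). Dividing by $\Pstd=H^2/(8\pi^2\epsilon_1\Mp^2)$, we recover the case $(\mathfrak a,\mathfrak b)=(0,-1)$, with coefficient $16/3$.\footnote{Ref.~\cite{MVshadow} quotes $448/3=28\times16/3$. This value is reproduced if the variance is computed from its third-order equation without the surface terms at the transition. Write the collapse operator as $\alpha v+\beta v'$, in terms of the Mukhanov-Sasaki variable and conformal time $\eta\propto a$, and let $\Gamma=\gamma a^4/m_0^2$. At leading order, $\alpha=-\beta/\eta$ and $\Gamma\beta^2\propto\eta^{-8}$. The source of that equation is $(\Gamma\beta^2)''-2(\Gamma\alpha\beta)'+2\Gamma\alpha^2=(72-18+2)\Gamma\alpha^2$. The first two terms are total derivatives, which the surface terms cancel, and $56/2=28$.} If instead $q\gg1$ at the end of inflation, the integral $\int a^{-9}e^{-q^2}\dd N\propto(k\rc)^{-9}$ reproduces the exponents $(-9,-10)$.

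Equation~(\ref{eq:kW}) also bounds the effect from above. For constant parameters and under Eq.~(\ref{eq:hyp}), the triangle inequality in Eq.~(\ref{eq:exact}) gives
\begin{equation}
\label{eq:converse}
\sqrt{\delta\cP}\leq\sqrt{\frac{\kW}{k}}+\frac{\Lambda\sqrt{\lambda H_\mathrm{max}}}{m_0},
\end{equation}
where $\kW$ is now integrated over the whole history. The shear weight is thus the only possible origin of a large correction.

Finally, let us allow the noise to be colored. We replace $\dd W/\dd t$ by a real stationary Gaussian process $\xi(t)$, with
\begin{equation}
\mathbb{E}[\xi(t)\xi(t')]=f(t-t')=\int\frac{\dd\omega}{2\pi}S(\omega)e^{-i\omega(t-t')},\qquad S\geq0 .
\end{equation}
White noise corresponds to $S=1$. In non-dissipative colored models, the mean density matrix is the one generated by the random Hamiltonian $\hat H+\xi\hat L$~\cite{AB,DF}, and we take this as the definition of the mean dynamics. The operator $\hat Q$ is then shifted by $\int\xi B\,\dd t$, so that
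\begin{equation}
\label{eq:colored}
\delta\cP=\frac{k^3}{2\pi^2}\int\frac{\dd\omega}{2\pi}S(\omega)\,|\tilde B(\omega)|^2,\qquad \tilde B(\omega)=\int B\,e^{i\omega t}\dd t .
\end{equation}
If $S\leq1$, Parseval's identity shows that Eq.~(\ref{eq:shearfree}) still holds.

For the Newtonian slicing, we need a lower bound that is valid for any $S$. We use the background of Ref.~\cite{MVshadow}, with $\epsilon_1\leq0.02$, and take $q_\mathrm{e}\ll1\ll\rc H_\mathrm{e}$, where ``e'' denotes the end of inflation. Let us measure $\tilde B$ in units of $B_*=\sqrt\gamma\,a_\mathrm{e}^{1/2}H_\mathrm{e}^2/(m_0k^2)$ and split Eq.~(\ref{eq:B}) into three pieces.

The first piece is the shear term during the radiation era. It equals $6H_\mathrm{e}B_*(t/t_\mathrm{e})^{-11/4}$, with $t_\mathrm{e}=1/(2H_\mathrm{e})$, up to relative corrections of order $q_\mathrm{e}^2$ and $x_\mathrm{f}^2$. Its integral is $12B_*/7$, and its first moment about $t_\mathrm{e}$ is $8B_*/(7H_\mathrm{e})$. From $\cos[\omega(t-t_\mathrm{e})]\geq1-|\omega|(t-t_\mathrm{e})$, its Fourier transform has modulus at least $8B_*/7$ when $|\omega|\leq H_\mathrm{e}/2$.

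The second piece is the shear term during inflation. Since $|G|\leq1$, the integral of its absolute value is at most $6\epsilon_1B_*/(1-4\epsilon_1)<0.131B_*$.

The third piece consists of the terms in $\mu$ and $\nu$. By Eq.~(\ref{eq:Gbounds}), the integral of their absolute value is at most of order $B_*q_\mathrm{e}^{1/2}/(\rc H_\mathrm{e})^2$, which is negligible.

As $8/7-0.131>1$, we conclude that $|\tilde B|\geq B_*$ for $|\omega|\leq H_\mathrm{e}/2$. Equation~(\ref{eq:colored}) then gives
\begin{equation}
\label{eq:lowfreq}
\delta\cP\geq\frac{\gamma\,a_\mathrm{e}H_\mathrm{e}^4}{2\pi^2m_0^2\,k}\,f_<,\qquad f_<\equiv\int_{|\omega|\leq H_\mathrm{e}/2}\frac{\dd\omega}{2\pi}S(\omega).
\end{equation}

The same quantity $f_<$ limits what the noise can do in the lab. For a superposition of two static mass configurations maintained for a time $\tau$, the coherence decays as in white CSL, with $\lambda$ replaced by~\cite{AB}
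\begin{equation}
\lambda_\tau=\frac{\lambda}{\tau}\int_0^\tau\!\!\int_0^\tau f(t-t')\,\dd t\,\dd t'=\frac{\lambda}{\tau}\int\frac{\dd\omega}{2\pi}S(\omega)\frac{4\sin^2(\omega\tau/2)}{\omega^2}.
\end{equation}
Frequencies below $H_\mathrm{e}/2$ contribute at most $\lambda f_<\tau$. Suppose that $S$ is non-increasing in $|\omega|$, as is the case for the usual cutoff functions. Above $H_\mathrm{e}/2$ one then has $S\leq2\pi f_</H_\mathrm{e}$, and bounding the sine by one gives
\begin{equation}
\label{eq:lab}
\lambda_\tau\leq\lambda f_<\,\tau\left[1+\frac{16}{(H_\mathrm{e}\tau)^2}\right].
\end{equation}
The square bracket is indistinguishable from one for any laboratory time. Equations~(\ref{eq:lowfreq}) and~(\ref{eq:lab}) relate the CMB to the lab without reference to the shape or to the cutoff of the noise.

\section{Comparison with Observations}
\label{sec:obs}

Let us start with the flat, uniform-expansion and comoving slicings, for white noise. We consider the range
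\begin{equation}
\label{eq:box}
10^{-20}\,\mathrm{s}^{-1}\leq\lambda\leq10^{-10}\,\mathrm{s}^{-1},\qquad 10^{-8}\,\mathrm{m}\leq\rc\leq10^{-4}\,\mathrm{m},
\end{equation}
which contains the laboratory window quoted in Ref.~\cite{MVshadow}. We take $H_\mathrm{max}\leq10^{-4}\Mp$ and $10^{-4}\,\Mpc^{-1}\leq k\leq1\,\Mpc^{-1}$. For these modes, the measured amplitude and tilt~\cite{Planck} give $\Pstd\geq1.8\times10^{-9}$, and $\tf$ can be chosen with $y_\mathrm{f}\geq10^{-4}$. Equation~(\ref{eq:shearfree}) with $\Lambda\leq4$ yields $D<1.7\times10^{-10}$, and Eq.~(\ref{eq:Xbound}) yields $X>10^{42}$. By Eq.~(\ref{eq:main}),
\begin{equation}
\label{eq:viable}
R<4\times10^{-10},\qquad \left|\frac{\cP_\zeta}{\Pstd}-1\right|<2\times10^{-10}
\end{equation}
throughout the range~(\ref{eq:box}). These three models collapse the perturbations and reproduce the standard spectrum. A correction of one percent would require $\lambda>10^{-3}\,\mathrm{s}^{-1}$, so the CMB spectrum cannot compete with the lab for them.

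The flat slicing is a direct counterexample to the argument recalled in Sec.~\ref{sec:motiv}. On the growing solution of the radiation era, and on large scales, its density contrast is just three times the Newtonian one. Yet, for $H=10^{-5}\Mp$ and $\rc=10^{-7}\,$m, its excess power at $k=0.05\,\Mpc^{-1}$ is smaller by about ninety orders of magnitude. In the family~(\ref{eq:slicing}), the slicings obeying Eq.~(\ref{eq:shearfree}) are not confined to a single point. They fill the non-degenerate part of the hyperplane $c_5=0$.

Let us turn to $\sigma\neq0$. If the modes have not collapsed, the model fails anyway. If they have, Eq.~(\ref{eq:P}) shows that $\delta\cP$ adds to the observed spectrum. The template $\cP_\zeta=A_\mathrm{s}(k/k_*)^{n_\mathrm{s}-1}+\kW/k$ has been fitted to Planck, ACT lensing and DESI data by Barenboim, Ireland and Stebbins~\cite{BIS}, who found
\begin{equation}
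\label{eq:BIS}
\kW\leq1.80\times10^{-13}\,\Mpc^{-1}\qquad(99\%\ \text{confidence}).
\end{equation}
The non-linear mechanism that motivated their fit has since been disputed~\cite{Hu,Ireland}, but only the fit is used here. With $106.75$ relativistic degrees of freedom and conserved entropy, $a_T=7.8\times10^{-14}\,\GeV/T$ and $H_T=1.4\times10^{-18}\,T^2/\GeV$. Equation~(\ref{eq:kWT}) then becomes
\begin{equation}
\label{eq:bound}
\sigma^2\lambda\leq\lambda_\mathrm{max}(T)\simeq3\times10^{-87}\,\mathrm{s}^{-1}\left(\frac{10^{-7}\,\mathrm{m}}{\rc}\right)^3\left(\frac{10^{15}\,\GeV}{T}\right)^9 .
\end{equation}
This applies at any temperature of the radiation era, above the electroweak scale, for which $q\ll1$. At $k=0.05\,\Mpc^{-1}$, one has $q\simeq2\times10^{-3}(\rc/10^{-7}\,\mathrm{m})(T/10^{15}\,\GeV)$. The fit assumes that the rest of the spectrum is a power law. If one only requires $\kW/k$ not to exceed the total power at $k=10^{-3}\,\Mpc^{-1}$, the bound is weaker by a factor of about $13$.

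For the benchmark of Ref.~\cite{MVshadow}, namely $\sigma=1$, $H=10^{-5}\Mp$ and instantaneous reheating, Eq.~(\ref{eq:bound}) gives $\lambda\lesssim8\times10^{-93}\,\mathrm{s}^{-1}$ at $\rc=10^{-7}\,$m. The previous limit was $5.6\times10^{-90}\,\mathrm{s}^{-1}$~\cite{MVshadow,Gundhi}. The gain comes from Eq.~(\ref{eq:BIS}) and from fixing $a_T$ by entropy conservation.

The wider scope of the bound matters more than this numerical gain. At $\rc=10^{-7}\,$m, a useful collapse model needs $\lambda\gtrsim10^{-20}\,\mathrm{s}^{-1}$~\cite{TGB,Gundhi}. The Newtonian model is therefore excluded as soon as the radiation era reached $T\simeq4\times10^7\,\GeV$, whether or not inflation took place. If it reached $10^{15}\,\GeV$, any constant shear weight must satisfy $|\sigma|<10^{-33}$. For running parameters, Eq.~(\ref{eq:bound}) holds at each $T$ for the average defined in Eq.~(\ref{eq:kWT}), so $\sigma^2\lambda\rc^3$ has to stay below an envelope falling as $T^{-9}$.

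The objection of Ref.~\cite{Gundhi} is also met. For $\lambda=10^{-16}\,\mathrm{s}^{-1}$ and $\rc=10^{-7}\,$m, the noise acting below $T=2\times10^7\,\GeV$ already exceeds the limit~(\ref{eq:BIS}) by more than a factor of ten. Its contribution to the spectrum is still below $10^{-7}$ on all observable scales, well within the linear regime.

For a colored noise on the Newtonian slicing, Eqs.~(\ref{eq:lowfreq}) and~(\ref{eq:BIS}) give $\lambda f_<\leq4H_\mathrm{e}\lambda_\mathrm{max}(T_\mathrm{e})$. By Eq.~(\ref{eq:lab}), every non-increasing spectrum then obeys
\begin{equation}
\label{eq:colbound}
\lambda_\tau\lesssim3\times10^{-50}\,\mathrm{s}^{-1}\left(\frac{\tau}{1\,\mathrm{s}}\right)\left(\frac{10^{-7}\,\mathrm{m}}{\rc}\right)^3\left(\frac{10^{15}\,\GeV}{T_\mathrm{e}}\right)^7 .
\end{equation}
At $\rc=10^{-7}\,$m, requiring $\lambda_\tau\gtrsim10^{-20}\,\mathrm{s}^{-1}$ over a perception time $\tau=10^{-2}\,$s~\cite{TGB} forces $T_\mathrm{e}\lesssim3\times10^{10}\,\GeV$. Above this temperature, no choice of cutoff rescues the model. For $T_\mathrm{e}=10^{15}\,\GeV$, the rate remains far too small even if $\tau$ is the age of the universe.

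The calculation also carries over to the Di\'osi-Penrose model~\cite{Diosi,Penrose}, which has no free rate. In its master equation, the kernel $\gamma\,\delta(\bm x-\bm y)/m_0^2$ is replaced by $G_\mathrm{N}/|\bm x-\bm y|$, which amounts to $\gamma/m_0^2\to a^2/(2\Mp^2k^2)$ for each mode. On the Newtonian slicing, Eq.~(\ref{eq:kW}) then gives
\begin{equation}
\delta\cP\geq\frac{9}{7\pi^2}\frac{H_T^2}{\Mp^2}\left(\frac{a_TH_T}{k}\right)^3\simeq2\times10^{-8}\left(\frac{T}{10^5\,\GeV}\right)^7\left(\frac{10^{-3}\,\Mpc^{-1}}{k}\right)^3 .
\end{equation}
This version of the model is excluded if the radiation era reached $10^5\,\GeV$, for any smearing length well below $10^7\,$m.

These statements have limits. They rest on the extension~(\ref{eq:csl}) of CSL to Cosmology, with a single quantized scalar perturbation, and this extension is not derived from a covariant theory. They do not cover dissipative models, non-linear collapse operators or semi-classical gravity. The upper bound~(\ref{eq:shearfree}) assumes Eq.~(\ref{eq:hyp}), which fails during ultra-slow roll or when the oscillations of the inflaton are resolved. The lower bound~(\ref{eq:kWT}) is not affected by such earlier phases. For colored noise, we have assumed stationarity in cosmic time for each comoving mode, and we have bounded the excess power but not $R$. Lastly, Eq.~(\ref{eq:converse}) shows that the excess power is small if the energy scale is always low enough, so the escape through low-scale inflation noted in Ref.~\cite{MVshadow} remains open.

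\section{Conclusions}
\label{sec:concl}

We have shown that, for any linear collapse operator and white noise, two integrals over the standard solution control the collapse and the power spectrum to all orders in the collapse rate. Evaluating them on a general slicing shows that the CMB constraint on CSL is a constraint on the shear weight. When this weight vanishes, the excess power is at most $\Lambda^2\lambda H_\mathrm{max}/m_0^2$. The flat and uniform-expansion slicings then join the comoving one as models that agree with both the lab and the CMB spectrum. When it does not vanish, the exclusion found by Martin and Vennin follows from the radiation era alone and restricts any running of the parameters. For the Newtonian slicing and high-scale reheating, it survives every non-increasing noise spectrum.

A relativistic collapse theory is therefore not forced to select the comoving slicing. If the universe was once very hot, what it must avoid is a collapse operator that contains the inverse Laplacian of the comoving density.

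\end{document}
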